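\documentclass[runningheads,11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[in]{fullpage}

\def\calP{\mathcal{P}}
\def\calT{\mathcal{T}}

\begin{document}

\title{A Simpler Data Structure for Two-Point $L_1$ Shortest Path Queries in Polygonal Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Two-Point $L_1$ Shortest Path Queries}
\institute{}
\maketitle

\begin{abstract}
Given a polygonal domain $\calP$ with $n$ vertices and $h$ holes, we want to preprocess it so that an $L_1$ shortest path between two query points can be found quickly. Wang (SoCG 2019) obtained $O(\log n)$ query time with $O(n+h^2\log^3h/\log\log h)$ space and $O(n+h^2\log^4h/\log\log h)$ preprocessing time. His algorithm searches over pairs of ``gateways'' of the two query points, and it has to control how the shortest paths between them cross. We give a short proof of his theorem that never considers such crossings. Only one query point receives gateways, and each gateway is handled on its own in $O(\log\log h)$ time by a binary search. The bounds also improve: for any fixed $\epsilon>0$, the space is $O(n+h^2\log^{2+\epsilon}h)$ and the preprocessing time is $O(n+h^2\log^{3+\epsilon}h)$.
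\end{abstract}

\section{Introduction}
\label{sec:intro}

A polygonal domain $\calP$ is a closed region of the plane bounded by pairwise disjoint simple polygons: an outer one and $h$ holes, with $n$ vertices in all. Lengths of paths in $\calP$ are measured in the $L_1$ metric, whatever the slopes of their edges. A {\em two-point query} specifies $s,t\in\calP$ and asks for a shortest path between them.

Wang~\cite{Wang19} proved that such queries can be answered in $O(\log n)$ time\footnote{A query time always refers to computing the length. Reporting the path takes extra time proportional to the number of edges reported.} by a data structure of size $O(n+h^2\log^3h/\log\log h)$ that is built in $O(n+h^2\log^4h/\log\log h)$ time. We know of no other proof of this theorem, and his has two laborious parts. The first is a divide-and-conquer algorithm that finds the best pair among $n_s$ ``gateways'' of $s$ and $n_t$ gateways of $t$ in $O(n_s+n_t\log n_s)$ time. It rests on a long case analysis of how shortest paths meet each other and certain regions around $s$ and $t$. The second part replaces $n^2$ by $h^2$ in the bounds, using the ocean, bays, and canals of Chen, Inkulu, and Wang~\cite{CIW16}.

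In this paper we prove the theorem without either part. Our structure is deterministic and has $O(\log n)$ worst-case query time. For any fixed $\epsilon>0$, it takes $O(n+h^2\log^{2+\epsilon}h)$ space and $O(n+h^2\log^{3+\epsilon}h)$ preprocessing time, so any $\epsilon<1$ gives Wang's bounds. The proof cites three general tools: trapezoidal decompositions with point location, two-point queries in a simple polygon, and successor search in a set of integers.

\subsection{Related Work}

Clarkson, Kapoor, and Vaidya~\cite{CKV87} showed that $L_1$ distances between the vertices of $\calP$ are preserved by a sparse graph, obtained by projecting the vertices on a hierarchy of vertical lines. Chen, Klenk, and Tu~\cite{CKT00} attached each query point to $O(\log n)$ nodes of this graph, its gateways. Trying all pairs gives $O(\log^2n)$ query time with $O(n^2\log n)$ space. Chen, Inkulu, and Wang~\cite{CIW16} traded a larger graph for fewer gateways and reached $O(\log n)$ query time with $O(n+h^2\log h\cdot4^{\sqrt{\log h}})$ space. Linear space suffices for logarithmic query time when $s$ is fixed~\cite{Mitchell92} or when $h=0$~\cite{BW19,GH89,HS94}.

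The known Euclidean structures with logarithmic query time are much larger. Chiang and Mitchell~\cite{CM99} use $O(n^{11})$ space, and de Berg, Miltzow, and Staals~\cite{BMS24} use $O(n^{10+\epsilon})$. See~\cite{Wang26} for recent progress when query points lie on the boundary.

\subsection{Our Techniques}

We first cut $\calP$ along $O(h)$ vertical segments, called {\em doors}, into simple polygons that touch at most two doors each. This is a variant of the corridor structure of~\cite{KMM97}. Because doors are vertical, a point has a single best place at which to enter a door, regardless of where it is going. This is the $L_1$-projection property used by Bae and Wang~\cite{BW19}, following Schuierer~\cite{Schuierer96}. It reduces a query to four queries between points $a$ and $b$ on doors. It also yields $O(h)$ {\em terminals} that take over the role of the $n$ vertices.

On the terminals we build a graph in the manner of~\cite{CKV87,CKT00,CIW16}, tuned as in~\cite{Wang19} so that $a$ has $O(\log h/\log\log h)$ gateways. The point $b$ gets no gateways. Instead, we ask a single-source query at each gateway of $a$, as Chen, Daescu, and Klenk~\cite{CDK01} do in the Euclidean setting.

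The main step is to answer each of these queries in $O(\log\log h)$ time. For a fixed source, we hang a vertical segment from each terminal so that the best terminal to the northeast of $b$ is found by shooting a ray to the right. The lower ends of the segments depend on the source, but the upper ends do not. Hence one table, shared by all sources, locates $b$ among the upper ends at every node of a binary tree. This allows a binary search over the levels of the tree at constant cost per step. The lower ends are consulted only afterwards, by two successor searches.

Binary search over levels is the idea behind van Emde Boas trees and $x$-fast tries~\cite{Willard83}. De Berg, van Kreveld, and Snoeyink~\cite{BKS95} obtained $O((\log\log U)^2)$ time for orthogonal point location on a $U\times U$ grid, and Chan~\cite{Chan13} improved this to $O(\log\log U)$. The shared upper ends let us do without these structures.

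Section~\ref{sec:pre} fixes notation and states the three tools. Section~\ref{sec:doors} reduces the problem to the single-source queries, Section~\ref{sec:sub} answers them, and Section~\ref{sec:wrap} proves the theorem.

\section{Preliminaries}
\label{sec:pre}

The coordinates of a point $a$ are $x(a)$ and $y(a)$, and we call $y(a)$ its {\em height}. We write $|ab|$ for the $L_1$ distance in the plane, $d(a,b)$ for the length of a shortest path in $\calP$, and $d_C(a,b)$ for that in a polygon $C$. Paths are polygonal. A path from $a$ to $b$ has length $|ab|$ exactly when it is monotone in both coordinates.

Let $R(a,b)$ be the closed axis-parallel rectangle with opposite corners $a$ and $b$. It may be a segment or a point. A {\em chord} is a maximal horizontal or vertical segment in $\calP$, possibly a point. We say that $a$ {\em reaches} $b$ if the horizontal chord through $a$ meets the vertical chord through $b$. In that case a path with at most two edges shows $d(a,b)=|ab|$. If $R(a,b)\subseteq\calP$, then $a$ reaches $b$.

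We use the following known results.

\begin{description}
\item[(T1)] The vertical and horizontal trapezoidal decompositions of $\calP$ can be computed in $O(n+h\log^2h)$ time~\cite{BC94}, and preprocessed for point location in $O(n)$ time and space~\cite{Kirkpatrick83}. A trapezoid containing a given point, and the two chords through the point, can then be found in $O(\log n)$ time.

\item[(T2)] A simple polygon with $m$ vertices can be preprocessed in $O(m)$ time and space for two-point $L_1$ shortest path queries in $O(\log m)$ time~\cite{BW19,GH89,HS94}.

\item[(T3)] A set of $m$ integers in $[0,U)$ can be stored in $O(m)$ words, in $O(m\log m)$ deterministic time, so that its smallest element at least as large as a given integer can be found in $O(\log\log U)$ time. This is Willard's structure~\cite{Willard83} with a deterministic dictionary~\cite{HMP01}; see also~\cite[Proposition~7]{FG13}.
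\end{description}

The model is the real RAM, and coordinates are arbitrary reals. We apply (T3) only to indices of $O(\log h)$ bits, on which each word operation can be replaced by $O(1)$ look-ups in tables of size $O(h^2)$. Our arguments need no general position assumption.

By (T2) we may assume $h\geq1$. We fix $\epsilon>0$ and read $\log m$ as $\max\{1,\log_2m\}$.

\section{Doors, Terminals, and Gateways}
\label{sec:doors}

\subsection{The Doors}

The vertical chords through the vertices cut $\calP$ into trapezoids. Let $\Gamma$ be the multigraph whose nodes are these chords and whose edges are the trapezoids, each joining the chords that contain its left and right sides. It has no loops. It arises from $\calP$ by shrinking every vertical chord to a point, so it is connected and has $h$ independent cycles.

Delete nodes of degree one from $\Gamma$ as long as possible. The remaining graph has minimum degree at least two, and its degrees satisfy $\sum(\deg-2)=2h-2$. Select its nodes of degree at least three, or an arbitrary node if there are none. The selected nodes split it into $O(h)$ paths. On each path that returns to its starting node, select one more node. The $O(h)$ selected chords are the {\em doors}, and their points are {\em door points}. Distinct doors are disjoint.

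A {\em room} is the closure of a component of $\calP$ minus the doors. It corresponds to a tree in $\Gamma$ that is attached to one door or to two distinct doors, to each by a single edge. So a room is a simple polygon that meets at most two doors, each in one vertical edge. We call these edges its {\em entrances}. The rooms have $O(n)$ vertices in total, and $O(h)$ of them have two entrances.

\begin{lemma}\label{lem:foot}
Let $e$ be an entrance of a room $C$, and let $S$ be the set of points joined to $e$ by a horizontal segment in $C$. For each $s\in C$, all paths in $C$ from $s$ to $S$ first meet $S$ at the same height. The point $g$ of $e$ at this height satisfies
\[
d_C(s,z)=d_C(s,g)+|gz|\qquad\text{for all }z\in e.
\]
\end{lemma}
\begin{proof}
The set $S$ is closed and contains $e$. Suppose two paths from $s$ first meet $S$ at points $w$ and $w'$ of different heights. At a height strictly between them, draw a horizontal segment from $e$ into $C$ until it hits the boundary. This segment lies in $S$. As $C$ is simple, it separates the part of $e$ above it from the part below. But we can avoid it by walking horizontally from $e$ to $w$, back to $s$, on to $w'$, and horizontally to $e$. This is a contradiction.

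Now let a shortest path from $s$ to $z\in e$ first meet $S$ at $w$. The rest of the path has length at least $|wz|=|wg|+|gz|$, so it can be replaced by the segments $\overline{wg}$ and $\overline{gz}$.
\qed
\end{proof}

We call $g$ the {\em foot} of $s$ on $e$. If $z_0$ and $z_1$ are the lower and upper endpoints of $e$, then $d_C(s,z_0)-d_C(s,z_1)=2y(g)-y(z_0)-y(z_1)$. Hence (T2) finds a foot in $O(\log n)$ time.

\begin{corollary}\label{cor:four}
Let $s$ and $t$ lie in rooms $C$ and $C'$, respectively. Then $d(s,t)$ is the smallest of the following values: $d_C(s,t)$ if $C=C'$, and the at most four sums
\[
d_C(s,a)+d(a,b)+d_{C'}(b,t),
\]
where $a$ is the foot of $s$ on an entrance of $C$ and $b$ is the foot of $t$ on an entrance of $C'$.
\end{corollary}
\begin{proof}
Each value is the length of a path from $s$ to $t$. A shortest path that meets no door stays in one room, and then $C=C'$. Otherwise its first and last door points lie on entrances of $C$ and $C'$. By Lemma~\ref{lem:foot}, it can be rerouted through the feet on these entrances at no cost.
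\qed
\end{proof}

\subsection{The Terminals}

Consider a room $C$ with two entrances $e$ and $e'$. The feet on $e$ of the two endpoints of $e'$, and the feet on $e'$ of the two endpoints of $e$, are called {\em terminals}. We join each of the former to each of the latter by a shortest path in $C$, called a {\em link}. Over all rooms there are $O(h)$ terminals and links, and the links have $O(n)$ edges in total.

Two distinct door points $a$ and $b$ form a {\em primitive pair} if no shortest path between them contains a terminal other than $a$ and $b$. Any two distinct door points $a$ and $b$ are joined by a {\em primitive chain}, that is, a sequence $a=v_0,v_1,\ldots,v_k=b$ whose inner points are terminals, whose consecutive pairs are primitive, and which has $\sum_id(v_{i-1},v_i)=d(a,b)$. To obtain one, start from $a,b$ and keep splitting a non-primitive pair at a terminal on one of its shortest paths. The process ends because the points of the sequence have distinct distances from $a$.

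\begin{lemma}\label{lem:rect}
If $a$ and $b$ form a primitive pair, then $R(a,b)\subseteq\calP$, or $a$ and $b$ are terminals joined by a link of length $d(a,b)$.
\end{lemma}
\begin{proof}
We first describe how to cross a room $C$ with two entrances $e$ and $e'$. Let $z\in e$ and $z'\in e'$, and let $S$ be as in Lemma~\ref{lem:foot}. Call a horizontal segment in $C$ from $e$ to $e'$ a {\em rung}.

Suppose $C$ has no rung. Then the segment $e'$ avoids $S$, so all its points have the same foot $g$ on $e$. Likewise all points of $e$ have the same foot $g'$ on $e'$. Hence
\[
d_C(z,z')=|zg|+d_C(g,z')=|zg|+d_C(g,g')+|g'z'|,
\]
so a shortest path in $C$ runs along $e$, a link, and $e'$.

Suppose $C$ has a rung. As $C$ is simple, it contains the rectangle between any two rungs. So the rungs fill a closed rectangle, the {\em ribbon} of $C$. A walk along $e'$ from $z'$ to the ribbon first meets $S$ at the nearest rung, and the other end of that rung is the foot of $z'$ on $e$. The walk followed by the rung is monotone. By Lemma~\ref{lem:foot}, a shortest path in $C$ from $z'$ to $z$ therefore runs along $e'$, a rung, and $e$. Applying this description of the foot to the endpoints of both entrances shows that the corners of the ribbon are terminals.

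Now cut a shortest path from $a$ to $b$ at the doors. Replace each piece that crosses a room as above, and each piece that returns to the same door by a vertical segment. We get a shortest path made of links, rungs, and {\em vertical steps}, which are maximal subpaths along a door. Call any shortest path from $a$ to $b$ of this form a {\em route}. As the pair is primitive, no route has a terminal in its interior. A route that contains a link is thus that link, and we are done. So take a route without links.

Suppose a rung and a vertical step are consecutive, in either order. Their common point is not a terminal, so it lies strictly between two corners of the rung's ribbon. The vertical step cannot pass either corner. Hence the rectangle spanned by the rung and the step lies in the ribbon. Following the other two sides of this rectangle gives another route, in which the step has been moved across the rung.

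By such moves, bring all vertical steps to the end of the route, where they merge. The route is now a straight run of rungs followed by one vertical step. If either part is missing, $R(a,b)$ is the route itself. Otherwise, move the step back across the rungs, one at a time, to the start. The rectangles used in these moves lie in $\calP$ and cover $R(a,b)$.
\qed
\end{proof}

\subsection{A Path-Preserving Graph}

The vertical lines containing doors are the {\em columns} $\ell_1,\ldots,\ell_M$, from left to right. The horizontal lines through terminals are the {\em rows}. There are $O(h)$ of each.

Let $\beta=1+\lceil\log^{\epsilon/2}h\rceil$. For $1\leq i\leq M$ we define two subsets of $\{1,\ldots,M\}$. For each integer $r\geq0$ with $\beta^r\leq M$,
\begin{itemize}
\item $A(i)$ receives the numbers obtained by rounding $i$ up and down to a multiple of $\beta^r$, and
\item $B(i)$ receives the multiples of $\beta^r$ that differ from $i$ by less than $\beta^{r+1}$.
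\end{itemize}
Numbers outside $\{1,\ldots,M\}$ are dropped. Then $i\in A(i)\subseteq B(i)$, $|A(i)|=O(\log h/\log\log h)$, and $|B(i)|=O(\log^{1+\epsilon/2}h)$.

For each terminal $u$, say on $\ell_i$, and each $c\in B(i)$, the point where the horizontal chord through $u$ meets $\ell_c$, if any, is a {\em Steiner point} of $u$. In particular, $u$ is one. The nodes of the graph $G$ are the Steiner points. Its edges are the links, the segments from each terminal to its other Steiner points, and the segments in $\calP$ between consecutive Steiner points of a column. Each edge is weighted by its length. The size of $G$ is
\[
K=O(h\log^{1+\epsilon/2}h).
\]
We write $D$ for the distance in $G$. Every edge is a path in $\calP$, so $D\geq d$.

Let $a$ be a door point on $\ell_i$. For each $c\in A(i)$, take the nearest Steiner point of $\ell_c$ at or above the height of $a$, and the nearest one at or below it. Those that $a$ reaches are the {\em gateways} of $a$.

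\begin{lemma}\label{lem:graph}
\begin{enumerate}
\item If $a$ is a door point, $u$ is a terminal, and $R(a,u)\subseteq\calP$, then $|ap|+D(p,u)=|au|$ for some gateway $p$ of $a$.
\item $D(u,v)=d(u,v)$ for all terminals $u$ and $v$.
\item If a door point $a$ does not reach a door point $b$, then there are a gateway $p$ of $a$ and a terminal $v$ with $R(b,v)\subseteq\calP$ such that $d(a,b)=|ap|+D(p,v)+|vb|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $a\in\ell_i$ and $u\in\ell_{i'}$. Take the largest $r$ such that the closed interval between $i$ and $i'$ contains a multiple of $\beta^r$, and let $c$ be such a multiple closest to $i$. Then $c\in A(i)$. The interval contains no multiple of $\beta^{r+1}$, so it is shorter than $\beta^{r+1}$, and $c\in B(i')$.

The column $\ell_c$ meets $R(a,u)$ in a segment $\overline{a'u'}$, where $y(a')=y(a)$ and $y(u')=y(u)$. The point $u'$ is a Steiner point of $u$. The Steiner point $p$ of this segment closest to $a'$ is a gateway of $a$, and $G$ contains the path from $p$ along $\ell_c$ to $u'$ and on to $u$. The claim follows because the path $a,a',u',u$ is monotone.

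(2) Using a primitive chain, we need only treat a primitive pair of terminals $a,u$. Links are edges of $G$, so by Lemma~\ref{lem:rect} we may assume $R(a,u)\subseteq\calP$. Since $A(i)\subseteq B(i)$, the point $a'$ above is now a Steiner point of $a$. Thus the whole path $a,a',u',u$ is in $G$.

(3) Take a primitive chain from $a$ to $b$. It contains a terminal, since otherwise Lemma~\ref{lem:rect} gives $R(a,b)\subseteq\calP$. Let $u$ and $v$ be its first and last terminals. Either $a=u$, or $a$ is not a terminal and forms a primitive pair with $u$. In both cases $R(a,u)\subseteq\calP$, and likewise $R(b,v)\subseteq\calP$. By (1) and (2), some gateway $p$ of $a$ satisfies
\[
d(a,b)=|ap|+D(p,u)+D(u,v)+|vb|\geq|ap|+D(p,v)+|vb|.
\]
The right side is the length of a path from $a$ to $b$ in $\calP$, so equality holds.
\qed
\end{proof}

\paragraph{The main sub-problem.}
We are left with the following task. Given a Steiner point $p$ and a door point $b$, list $O(1)$ terminals that $b$ reaches, so that the smallest value of $D(p,v)+|vb|$ on the list is at most its value at any terminal $v$ with $R(b,v)\subseteq\calP$.

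\section{Solving the Main Sub-Problem}
\label{sec:sub}

In this section we solve the main sub-problem in $O(\log\log h)$ time. We deal with the terminals $v$ that have $x(v)\geq x(b)$ and $y(v)\geq y(b)$. Three reflected copies of the structure deal with the other quadrants. The Steiner point $p$ is fixed throughout.

\subsection{The Target}

Give each terminal $u$ the weight $\omega(u)=D(p,u)+x(u)+y(u)$. In our quadrant, $D(p,v)+|vb|=\omega(v)-x(b)-y(b)$, so we are looking for a terminal of small weight. Let $\prec$ be the lexicographic order of the terminals by $(\omega,y,x)$.

Write $z\to z'$ if $\calP$ contains a path from $z$ to $z'$ along which neither coordinate decreases. This relation is reflexive and transitive. For terminals $u$ and $v$,
\begin{equation}\label{eq:mono}
u\to v\quad\text{implies}\quad u\preceq v.
\end{equation}
Indeed, Lemma~\ref{lem:graph}(2) gives $D(p,u)\leq D(p,v)+|uv|$, which says that $\omega(u)\leq\omega(v)$, and neither coordinate of $u$ exceeds that of $v$.

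The {\em target} of $b$ is the $\prec$-smallest terminal $v$ with $b\to v$. Every terminal $u$ of our quadrant with $R(b,u)\subseteq\calP$ satisfies $b\to u$. So it suffices to put the target on the list whenever it exists.

The {\em left ray} of a terminal is the part of its horizontal chord that runs from the terminal to the left, including the terminal. We call a terminal $u$ {\em alive} in the row of height $y$ if
\begin{itemize}
\item $y\leq y(u)$ and the row meets the door containing $u$, and
\item no left ray of a terminal $u'\prec u$ meets this door at a height in $[y,y(u)]$.
\end{itemize}
The rows in which $u$ is alive are consecutive, and the highest is the row of $u$. They describe the segment that hangs from $u$ in the introduction.

\begin{lemma}\label{lem:target}
Let $v$ be the target of $b$, and let $R=R(b,v)$.
\begin{enumerate}
\item $R\subseteq\calP$, and $v$ is alive in every row that meets $R$.
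\item If a terminal $u$ with $x(b)\leq x(u)\leq x(v)$ is alive in some row that meets $R$, then $u=v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $b$ is a terminal, then $v=b$ by~\eqref{eq:mono}. Suppose it is not. All shortest paths from $b$ to $v$ are monotone, so a terminal $u$ on one of them satisfies $b\to u\to v$. By~\eqref{eq:mono} and the choice of $v$, this forces $u=v$. Hence the pair $b,v$ is primitive, and Lemma~\ref{lem:rect} gives $R\subseteq\calP$.

Doors are vertical chords, so the right side of $R$ lies on the door of $v$. If the left ray of a terminal $u'$ meets this side at $z$, then $b\to z\to u'$, and so $v\preceq u'$. Thus $v$ is alive in all rows that meet $R$.

(2) The door of $u$ meets $R$. Being a vertical chord, it crosses $R$ from bottom to top. Since $y(u)\geq y(b)$, going along the bottom of $R$ and up this door shows $b\to u$. It remains to show $u\preceq v$. If $y(u)\leq y(v)$, then $u\in R$, so $u\to v$ and~\eqref{eq:mono} applies. If $y(u)>y(v)$, then the left ray of $v$, which contains the top of $R$, meets the door between the given row and $u$. As $u$ is alive in that row, $v\prec u$ is impossible.
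\qed
\end{proof}

\subsection{The Data Structure}

Let $\calT$ be a balanced binary tree whose leaves are the columns in order. For a node $\sigma$, let $V(\sigma)$ be the set of terminals on the columns below $\sigma$. Cut the sequence of all rows just above each row that contains a terminal of $V(\sigma)$. The resulting groups of consecutive rows are the {\em bands} of $\sigma$. Bands of different nodes are regarded as different. A node has at most $|V(\sigma)|+1$ bands, so there are $O(h\log h)$ bands in all.

We number the bands and store in a {\em band table}, for every node and every row, the band of that node containing that row. The table has size $O(h^2)$ and does not depend on $p$.

Let $J$ be a band of $\sigma$. A terminal of $V(\sigma)$ is {\em long} in $J$ if it is alive in all rows of $J$, and {\em short} in $J$ if it is alive in some but not all of them. The alive rows of such a terminal end at the top of a band of $\sigma$. This has two consequences:
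\begin{itemize}
\item[(a)] a terminal that is long or short in $J$ is alive in the top row of $J$;
\item[(b)] a terminal is short in at most one band of $\sigma$, the one containing its lowest alive row.
\end{itemize}

For the Steiner point $p$ we store the following.
\begin{enumerate}
\item For each band, a leftmost and a rightmost long terminal, if there are any.
\item A successor structure (T3) for the pairs $(J,c)$ such that some terminal on $\ell_c$ is short in the band $J$. Each pair points to one such terminal. The pairs are encoded in lexicographic order as integers of size $O(h^2\log h)$.
\end{enumerate}

\begin{lemma}\label{lem:build}
Given the distances $D(p,\cdot)$, the chords through the terminals, and the band table, the structure for $p$ can be built in $O(h\log^2h)$ time and takes $O(h\log h)$ space.
\end{lemma}
\begin{proof}
To find the alive rows, process the terminals in the order $\prec$. Use $\calT$ as a segment tree for the left rays of the terminals processed so far: the columns met by a ray are covered by $O(\log h)$ nodes, and each node keeps the heights of its rays in a balanced search tree. For the next terminal $u$, search the nodes on the path to its column for the highest stored ray that meets this column at or below $u$. Then $u$ is alive exactly in the rows that meet its door, are not above $u$, and are strictly above that ray if there is one. Insert the left ray of $u$. All this takes $O(\log^2h)$ time per terminal.

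At a node $\sigma$, each terminal of $V(\sigma)$ is long in a range of consecutive bands and, by (b), short in at most one. The band table identifies these bands. A sweep over the bands, keeping the current long terminals in a search tree ordered by column, finds the leftmost and rightmost ones in $O((|V(\sigma)|+1)\log h)$ time. Summing over the nodes gives $O(h\log^2h)$ time and $O(h\log h)$ pairs $(J,c)$, to which we apply (T3).
\qed
\end{proof}

\subsection{The Query Algorithm}

Let $\ell_c$ be the column of $b$, and let $\rho$ be the lowest row at or above $b$. If there is no such row, then $b$ has no target. Let $\sigma_0,\ldots,\sigma_k$ be the path in $\calT$ from the root to the leaf $\ell_c$, stored in an array. These data and the horizontal chord through $b$ do not depend on $p$. We compute them once, in $O(\log n)$ time, and call this {\em preparing} $b$.

\begin{lemma}\label{lem:search}
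Once $b$ is prepared, we can list in $O(\log\log h)$ time at most four terminals that $b$ reaches, among them the target of $b$ if it exists.
\end{lemma}
\begin{proof}
For a node $\sigma$, let $J(\sigma)$ be its band containing $\rho$. Call $\sigma_i$ {\em good} if some terminal $u$ with $x(u)\geq x(b)$ is long in $J(\sigma_i)$. The band table and the stored rightmost long terminal decide this in $O(1)$ time. The algorithm has three steps.
\begin{enumerate}
\item Start with $i=0$ and $j=k+1$. While $j>i+1$, let $m=\lfloor(i+j)/2\rfloor$, and set $i=m$ if $\sigma_m$ is good and $j=m$ otherwise.
\item For each child $\tau$ of $\sigma_i$, or for $\tau=\sigma_k$ if $i=k$, take two candidates when they exist: the leftmost long terminal of $J(\tau)$, and the terminal found by a successor search for $(J(\tau),c)$.
\item List the candidates that $b$ reaches.
\end{enumerate}
Since $k=O(\log h)$, this takes $O(\log\log h)$ time.

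Suppose the target $v$ exists. The row $\rho$ meets $R(b,v)$. If a terminal $u$ makes $\sigma_m$ good, then $u$ is alive in $\rho$, so Lemma~\ref{lem:target}(2) gives $x(v)\leq x(u)$. The columns below $\sigma_m$ are consecutive and include those of $b$ and $u$. Hence $v\in V(\sigma_m)$. Also $v\in V(\sigma_0)$. So Step~1 ends with $v\in V(\sigma_i)$, and either $i=k$ or $\sigma_{i+1}$ is not good. This does not require goodness to be monotone along the path.

One of the nodes $\tau$ in Step~2 therefore has $v\in V(\tau)$. The top row of $J(\tau)$ lies between $\rho$ and the row of $v$, so it meets $R(b,v)$. By (a) and Lemma~\ref{lem:target}, $v$ is the unique leftmost terminal among those that are long or short in $J(\tau)$ and have $x$-coordinate at least $x(b)$.

If $v$ is short in $J(\tau)$, the successor search finds it. Suppose $v$ is long. If $i=k$, then $\tau$ is the column of $b$. If $i<k$, then $\tau\neq\sigma_{i+1}$ because $\sigma_{i+1}$ is not good; so the columns below $\tau$ include that of $v$ but not that of $b$, and they all lie to the right of $b$. In both cases no terminal of $V(\tau)$ is strictly to the left of $b$, and $v$ is the leftmost long terminal of $J(\tau)$.

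Thus $v$ is a candidate, and $b$ reaches it by Lemma~\ref{lem:target}(1).
\qed
\end{proof}

\section{Wrapping Up}
\label{sec:wrap}

\begin{theorem}\label{thm:main}
For every fixed $\epsilon>0$, a polygonal domain with $n$ vertices and $h$ holes can be preprocessed in $O(n+h^2\log^{3+\epsilon}h)$ time and $O(n+h^2\log^{2+\epsilon}h)$ space so that the $L_1$ shortest path length between any two query points is found in $O(\log n)$ time. A shortest path can then be reported in time proportional to its number of edges.

In particular, $O(n+h^2\log^4h/\log\log h)$ time and $O(n+h^2\log^3h/\log\log h)$ space suffice.
\end{theorem}
\begin{proof}
{\em Preprocessing.} Apply (T1), find the doors and rooms, label each trapezoid with its room, and apply (T2) to every room. This takes $O(n+h\log^2h)$ time and $O(n)$ space.

Next compute the terminals, the links, the Steiner points, the chords through these points, and $G$. This takes $O(n+K\log n)$ time, which is $O(n+K^2)$ because $K\log n\leq K^2+\log^2n$. In $O(h^2)$ further time, build the band tables, as well as a {\em gateway table} that gives, for each column and row, the nearest Steiner points of the column at or above and at or below the row.

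Finally, for each Steiner point $p$, run Dijkstra's algorithm in $G$, keep the distances and the shortest path tree, and apply Lemma~\ref{lem:build} for each of the four quadrants. This takes
\[
O\bigl(K(K\log K+h\log^2h)\bigr)=O(h^2\log^{3+\epsilon}h)
\]
time and $O(K(K+h\log h))=O(h^2\log^{2+\epsilon}h)$ space.

{\em Computing the length.} Given $s$ and $t$, we find their rooms, their feet, and the distances within the rooms in $O(\log n)$ time. By Corollary~\ref{cor:four}, it remains to compute $d(a,b)$ for at most four pairs of door points.

If $a$ reaches $b$, then $d(a,b)=|ab|$. Otherwise, locate $a$ among the rows and columns, and obtain its gateways from the gateway table and the stored chords. Prepare $b$ for each quadrant. So far we have spent $O(\log n)$ time. For each gateway $p$ of $a$ and each quadrant, apply Lemma~\ref{lem:search}, and evaluate $|ap|+D(p,v)+|vb|$ for every listed terminal $v$. Each such value is the length of a path in $\calP$, because $a$ reaches $p$ and $b$ reaches $v$. The lists solve the main sub-problem, so by Lemma~\ref{lem:graph}(3) the smallest value is $d(a,b)$. The time for all gateways is
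\[
O(\log h/\log\log h)\cdot O(\log\log h)=O(\log h).
\]

{\em Reporting the path.} A path within one room is reported by (T2). Any other path that we find has five parts: a path in a room from $s$ to $a$, at most two segments from $a$ to $p$, the path from $p$ to $v$ in the stored tree with its links written out, at most two segments from $v$ to $b$, and a path in a room from $b$ to $t$. Each part is reported in constant time per edge.

Taking $\epsilon=1/2$ gives the last statement.
\qed
\end{proof}

\section{Concluding Remarks}

The topology of $\calP$ is used only to construct the rooms and to prove Lemmas~\ref{lem:foot} and~\ref{lem:rect}. After that, the gateways are treated independently of one another, and Section~\ref{sec:sub} needs nothing about the distances from $p$ beyond the triangle inequality. This is why ordinary shortest path trees in a single non-planar graph are enough, both for lengths and for paths.

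We do not reprove the $O(n_s+n_t\log n_s)$ time gateway algorithm of~\cite{Wang19}, which Theorem~\ref{thm:main} no longer needs. That algorithm uses no integer searching, and it would be interesting to know whether (T3) can be avoided in an equally short proof.

\end{document}
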